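\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\widetilde}
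\renewcommand{\phi}{\varphi}

\title{Mac Lane cohomology, factorials\\ and B\"okstedt periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

B\"okstedt periodicity says that the Topological Hochschild Homology
of a perfect field $k$ of characteristic $p>0$ is a polynomial algebra,
$$
THH_\bullet(k) \cong k[\sigma], \qquad \deg\sigma=2.
$$
This is really two statements. The additive one gives the dimension in
each degree, and the multiplicative one says that no power of $\sigma$
vanishes. Kaledin's paper \cite{K} starts from Hesselholt's request
for a simple proof. We give here a proof of both statements, the same
for all primes, in which the only things to be computed are the de Rham
cohomology of a polynomial ring and the $p$-adic valuation of a
factorial.

Let us recall what the known proofs need. B\"okstedt \cite{Bo} uses
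the dual Steenrod algebra and its Dyer-Lashof operations, and the proof
by Thom spectra \cite{BCS} uses the Hopkins-Mahowald theorem. The most
compact argument of this kind is due to Krause and Nikolaus \cite{KN}.
It is a quick deduction from three substantial computations: that of
the dual Steenrod algebra by Milnor, of the operations on it by
Steinberger, and of the homology of $\Omega^2S^3$ by Araki-Kudo and
Dyer-Lashof. Barwick, Glasman, Mathew and Nikolaus \cite{BGMN} replace
computation with theory. They make algebraic $K$-theory functorial in
polynomial functors, and then appeal to the relation between cyclic
$K$-theory and $TR$ \cite{LM} and to the structure of cyclotomic spectra
\cite{AN}. Kaledin \cite[Subsections 11.2, 11.4]{K} derives the additive
statement from the dual Steenrod algebra and the finite homological
dimension of strictly polynomial functors. He detects the powers of
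$\sigma$ in Tate cohomology, using trace theories and the circle action.
For odd $p$, Fonarev and Kaledin \cite{FK} redo the last step by
$K$-theory.

There is also the elementary work of Franjou, Lannes and Schwartz
\cite{FLS}, and this is the closest to what we do. They compute the Mac
Lane cohomology of $\F_p$, the graded dual of $THH_\bullet(\F_p)$, whose
additive structure goes back to Breen \cite{Br}. They also find its
Yoneda product. However, this product is dual to the {\em coproduct} of
$THH_\bullet(\F_p)$, and for this reason the method has been regarded as
giving only the additive statement (see the introduction to \cite{FK}).

Our point is that the Yoneda product does determine the product in
homology, because the whole Hopf algebra lifts to $\Z/p^N$ for every $N$.
In the lift, $\sigma$ is primitive, so the dual class $e$ satisfies
$$
\langle e^m,\sigma^m\rangle = m!.
$$
Now, $p$-th powers of positive-degree classes vanish in Mac Lane
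cohomology. For $m=p^r$, this makes $e^m$ divisible by
$p^{1+p+\dots+p^{r-1}}$, which is the exact power of $p$ dividing $m!$.
Therefore $\sigma^m$ cannot be divisible by $p$, and this is the
multiplicative statement.

A word about what is assumed. We do not quote the theorem of \cite{FLS},
since that would amount to assuming half of the result. We prove the
part that we need from scratch. The Steenrod algebra, power operations,
strictly polynomial functors, the circle action, Tate cohomology and
$K$-theory do not appear. From homotopy theory, we take only the
formalism of modules over ring spectra. The Hochschild-Kostant-Rosenberg
theorem is used once, to pass from $\F_p$ to other perfect fields. No
result of \cite{K} is used, and we do not discuss the reconstruction and
comparison theorems that accompany periodicity there.

The paper has three sections. Section~\ref{prel.sec} contains standard
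material on functors and differential forms, with proofs; none of it is
new. Section~\ref{mac.sec} computes Mac Lane cohomology. Both the result
and the idea of filtering the complex of Koszul kernels in two ways
belong to \cite{FLS}, and we only arrange the argument economically.
Section~\ref{thh.sec} constructs the lift and proves the theorem. The
lift is $THH$ relative to the spherical polynomial ring $\Ss[z]$, a
device due to Bhatt, Lurie and Scholze, see \cite{BMS} and
\cite[Section 3]{KN}. In those papers, relative periodicity is deduced
from B\"okstedt's theorem. What appears to be new is the use of the lift
in the opposite direction, together with the factorial count.

\section{Preliminaries.}\label{prel.sec}

\subsection{Functors.}

Fix a prime $p$ and write $\F=\F_p$. Let $P$ be the category of
finite-dimensional $\F$-vector spaces, let $\cF$ be the abelian category
of all functors from $P$ to $\F$-vector spaces, and let $I\in\cF$ be the
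functor $I(V)=V$. For a bounded complex $C$ in $\cF$, we put
$$
E^i(C)=\Hom_{\D(\cF)}(I,C[i]).
$$
The algebra $A^\bullet=E^\bullet(I)=\Ext^\bullet_\cF(I,I)$ is the
{\em Mac Lane cohomology} of $\F$, in the form given to it in \cite{JP}.
Composition turns every $E^\bullet(C)$ into a right $A^\bullet$-module.

For $W\in P$ and a vector space $M$, let $J_{W,M}(V)$ be the space of all
maps of sets $\Hom(V,W)\to M$. By the Yoneda Lemma,
$\Hom_\cF(F,J_{W,M})=\Hom(F(W),M)$, so $J_{W,M}$ is injective. A functor
$F$ is {\em reduced} if $F(0)=0$.

\begin{lemma}[Pirashvili]\label{pir.le}
Let $G$ be a functor from $P\times P$ to vector spaces such that
$G(V,0)=G(0,V)=0$ for all $V$, and let $G^\Delta(V)=G(V,V)$. Then
$E^\bullet(G^\Delta)=0$. In particular, $E^\bullet$ vanishes on the tensor
product of two reduced functors.
\end{lemma}

\begin{proof}
The diagonal $P\to P\times P$ is adjoint on both sides to the direct sum
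functor. The two axis embeddings $P\to P\times P$ are adjoint on both
sides to the projections $\pi_1,\pi_2$. The corresponding pullback
functors are exact and adjoint, so that
$$
E^\bullet(G^\Delta)\cong\Ext^\bullet(\pi_1^*I\oplus\pi_2^*I,G)
\cong E^\bullet(G(-,0))\oplus E^\bullet(G(0,-))=0.
$$
\end{proof}

\begin{lemma}\label{fin.le}
On reduced functors, each $E^i$ commutes with filtered colimits. If $F$
is reduced and has finite-dimensional values, then $E^i(F)$ is
finite-dimensional.
\end{lemma}

\begin{proof}
For a reduced $F$, we have a natural decomposition
$$
F(V\oplus W)=F(V)\oplus F(W)\oplus G(V,W),
$$
where $G$ is as in Lemma~\ref{pir.le}. The diagonal $V\to V\oplus V$
induces a map $\delta:F\to G^\Delta$. An element $x\in F(V)$ lies in its
kernel if and only if $F(f+g)x=F(f)x+F(g)x$ for all $f,g:V\to W$. Thus
$E^0(F)$ is the kernel of $\delta:F(\F)\to G(\F,\F)$, and both claims hold
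for $i=0$.

Let $J\subset J_{\F,F(\F)}$ be the direct summand formed by maps that
vanish at $0$, and define $\eta:F\to J$ by $\eta(x)(\xi)=F(\xi)x$. Then
$$
(\delta,\eta):F\to F'=G^\Delta\oplus J
$$
is injective. Indeed, write $\id_V=\sum v_l\circ\xi_l$ with
$\xi_l:V\to\F$ and $v_l:\F\to V$. If $x$ is in the kernel, then
$x=\sum F(v_l)F(\xi_l)x=0$.

The functors $F'$ and $F''=F'/F$ are reduced. Their formation commutes
with filtered colimits and preserves finite-dimensionality of values.
Since $E^i(F')=0$ for $i>0$, the space $E^1(F)$ is the cokernel of
$E^0(F')\to E^0(F'')$, and $E^{i+1}(F)\cong E^i(F'')$ for $i\geq1$. Both
claims follow by induction.
\end{proof}

\subsection{Differential forms.}

Let $S^n$ and $\Lambda^n$ be the symmetric and exterior power functors.
The algebra $\Omega(V)=S^\bullet(V)\otimes\Lambda^\bullet(V)$ of polynomial
forms is generated by symbols $v$ and $dv$, $v\in V$. Its part of weight
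$n$ has terms $\Omega_n^j=S^{n-j}\otimes\Lambda^j$. Besides the de Rham
differential $d$, it carries the Koszul differential $\kappa$, the odd
derivation with $\kappa(dv)=v$ and $\kappa(v)=0$. For $n\geq1$, put
$$
K_n^j=\Ker(\kappa:\Omega_n^j\to\Omega_n^{j-1}),
$$
so that $K_n^0=S^n$. We have $d\kappa+\kappa d=n$ in weight $n$, and
therefore $K_{pn}^\bullet$ is a subcomplex of the de Rham complex
$\Omega_{pn}^\bullet$.

The formulas $v\mapsto v^p$, $dv\mapsto v^{p-1}dv$ define a functorial
algebra map $\gamma$ from $\Omega(V)$ to its de Rham cohomology, the
inverse Cartier map. The second formula is additive in cohomology
because its failure to be additive is the differential of the integral
polynomial $((v+w)^p-v^p-w^p)/p$.

\begin{lemma}\label{car.le}
Let $n\geq1$, and let $Z^j\subset K_{pn}^j$ and
$\wt Z^j\subset\Omega_{pn}^j$ be the subfunctors of closed forms. Then
$K_n^j=0$ for $j\geq n$, and for every $j\geq1$, there is a commutative
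diagram in $\cF$ with exact rows
\begin{equation}\label{car.dia}
\begin{CD}
0 @>>> Z^j @>>> \wt Z^j @>{\kappa}>> Z^{j-1} @>>> 0\\
@. @V{c_j}VV @VVV @VV{c_{j-1}}V\\
0 @>>> K_n^j @>>> \Omega_n^j @>{\kappa}>> K_n^{j-1} @>>> 0.
\end{CD}
\end{equation}
The maps $c_j$, $j\geq0$, induce isomorphisms
$H^j(K_{pn}^\bullet)\cong K_n^j$, and $c_0^{-1}(f)=f^p$.
\end{lemma}

\begin{proof}
A basis $x_1,\dots,x_l$ of $V$ grades $\Omega(V)$ by $\N^l$. The piece of
multidegree $a\neq0$ is $x^a\Lambda^\bullet(U)$, where $U$ has a basis
formed by $\theta_i=dx_i/x_i$ with $a_i>0$. On this piece, $d$ is
multiplication by $\omega=\sum a_i\theta_i$, and $\kappa$ is contraction
with the linear form that sends each $\theta_i$ to $1$. Let $U_0$ be the
kernel of this form, and let $\theta$ be one of the $\theta_i$. Then
\begin{equation}\label{spl.eq}
\Lambda^\bullet(U)=\Lambda^\bullet(U_0)\oplus\theta\Lambda^\bullet(U_0),
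\qquad \kappa(y+\theta y')=y'.
\end{equation}
Thus the bottom row of \eqref{car.dia} is exact. In weight $n$ we have
$\dim U_0<n$, so $K_n^j=0$ for $j\geq n$.

In weight $pn$, we have $\omega\in U_0$, so $d$ preserves both summands in
\eqref{spl.eq}. Therefore the top row is exact, and
$H^j(K_{pn}^\bullet)$ is identified with the kernel of $\kappa$ on
$H^j(\Omega_{pn}^\bullet)$. A piece with $\omega\neq0$ is acyclic. If
$\omega=0$, then $a=pb$, the differential vanishes, and
$\gamma(x^by)=x^{pb}y$ for all $y\in\Lambda^\bullet(U)$. Thus
$\gamma:\Omega_n^j\to H^j(\Omega_{pn}^\bullet)$ is an isomorphism that
commutes with $\kappa$. Its inverse gives the vertical maps.
\end{proof}

For $0<j<n$, Lemma~\ref{pir.le} gives $E^\bullet(\Omega_n^j)=0$. The
connecting maps for the bottom row of \eqref{car.dia} are then bijective,
and we obtain isomorphisms
\begin{equation}\label{shift.eq}
E^i(K_n^j[-j])\cong E^{i-2j}(S^n),\qquad 0\leq j<n.
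\end{equation}

\section{Mac Lane cohomology.}\label{mac.sec}

\subsection{The Frobenius map.}

For $n\geq1$, write $E_n^i=E^i(S^n)$, so that $E_1^\bullet=A^\bullet$. The
Frobenius map $S^n\to S^{pn}$, $f\mapsto f^p$, induces a map of
$A^\bullet$-modules
$$
\phi:E_n^\bullet\to E_{pn}^\bullet.
$$
Our first lemma is a weak form of the known injectivity of the colimit
of symmetric powers along Frobenius, for which see \cite{Ku}, \cite{FLS}.
The comparison with functions over larger finite fields is in the spirit
of \cite{CS} and \cite{Ku}.

\begin{lemma}\label{fr.le}
For $i>0$, every element of $E_n^i$ is annihilated by some iterate of
$\phi$.
\end{lemma}

\begin{proof}
Let $L$ be the colimit of $S^n\to S^{pn}\to S^{p^2n}\to\cdots$. Explicitly,
$L(V)$ is the part of degree $n$ in the ring obtained from $S^\bullet(V)$
by adjoining all $p$-power roots. By Lemma~\ref{fin.le}, it suffices to
factor the embedding $S^n\to L$ through an injective functor.

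Choose a power $q$ of $p$ with $q>n$, and let
$$
J(V)=S^\bullet(V)/(v^q-v:\ v\in V).
$$
Then $\F_q\otimes J(V)$ is the algebra of all $\F_q$-valued functions on
$\Hom(V,\F_q)$. Thus $J$ is a direct summand of $J_{\F_q,\F_q}$, and so it
is injective. Define $\rho:S^\bullet(V)\to L(V)$ by $\rho(1)=0$ and
$$
\rho(v_1\cdots v_m)=
\sum_{\substack{a_1,\dots,a_m\in\Z\\ q^{a_1}+\dots+q^{a_m}=n}}
v_1^{q^{a_1}}\cdots v_m^{q^{a_m}}.
$$
The sum is finite. Indeed, if $m$ powers of $q$ add up to a given number
$b>0$, then the largest of them lies between $b/m$ and $b$, and one
concludes by induction on $m$. The expression is symmetric and
$\F$-multilinear, so $\rho$ is well-defined and functorial.

In the sum for $\rho(v^qw_1\cdots w_l)$, rotating the first $q$ indices
does not change a term. The non-trivial orbits of this rotation have
size divisible by $p$, so only the terms with $a_1=\dots=a_q=a$
contribute. In these, the first $q$ factors multiply to $v^{q^{a+1}}$, so
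they add up to $\rho(vw_1\cdots w_l)$. Hence $\rho$ factors through $J$.

Finally, let $m=n$. Since $q>n$, all the $a_l$ are non-positive, and
since the $n$ powers add up to $n$, all the $a_l$ are zero. Thus the
composition $S^n\to J\to L$ is the standard embedding.
\end{proof}

\subsection{Two filtrations.}

Let $C$ be the complex $K_{pn}^\bullet$. By Lemma~\ref{car.le}, the
Frobenius map is the composition $S^n\cong H^0(C)\to C\to C^0=S^{pn}$, so
$\phi$ factors as
\begin{equation}\label{ab.eq}
\begin{CD}
E_n^\bullet @>{\alpha}>> E^\bullet(C) @>{\beta}>> E_{pn}^\bullet.
\end{CD}
\end{equation}
We study $\alpha$ by the canonical filtration on $C$, and $\beta$ by the
stupid one.

\begin{lemma}\label{can.le}
The map $\alpha$ is injective, and $E^i(C)$ has a filtration with
quotients $E_n^{i-2j}$, $0\leq j<n$. Moreover, $\beta$ and $\phi$ have the
same image.
\end{lemma}

\begin{proof}
We claim that $c_j:E^\bullet(Z^j)\to E^\bullet(K_n^j)$ is surjective for all
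$j$. For $j=0$ it is bijective, and for $j\geq n$ its target is zero. For
$0<j<n$, the connecting maps of \eqref{car.dia} give a commutative square
$$
\begin{CD}
E^{i-1}(Z^{j-1}) @>>> E^i(Z^j)\\
@V{c_{j-1}}VV @VV{c_j}V\\
E^{i-1}(K_n^{j-1}) @>{\sim}>> E^i(K_n^j),
\end{CD}
$$
and the claim follows by induction.

Now, $c_j$ factors as $Z^j[-j]\to\tau^{\leq j}C\to K_n^j[-j]$. By the claim
and \eqref{shift.eq}, the long exact sequences of the canonical
filtration therefore break into short ones,
$$
0\to E^i(\tau^{\leq j-1}C)\to E^i(\tau^{\leq j}C)\to E_n^{i-2j}\to0,
\qquad 0\leq j<n.
$$
Since $C$ has no cohomology in degrees $\geq n$, this proves the first
two assertions. It also shows that $E^\bullet(C)$ is the sum of the images
of the $E^\bullet(Z^j[-j])$. For $j>0$, the composition
$Z^j[-j]\to C\to C^0$ vanishes, so only $j=0$ contributes to the image of
$\beta$.
\end{proof}

\begin{prop}[\cite{FLS}]\label{fls.prop}
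Let $n$ be a power of $p$, possibly $n=1$, and let $i\geq0$. Then $E_n^i$
is one-dimensional if $2n$ divides $i$, and zero otherwise. The map
$\phi:E_n^\bullet\to E_{pn}^\bullet$ is surjective.
\end{prop}

\begin{proof}
Let $C^{\geq j}\subset C$ be the stupid filtration. By \eqref{shift.eq},
\begin{equation}\label{stu.eq}
E^i(C^{\geq j}/C^{\geq j+1})\cong E_{pn}^{i-2j},\qquad 0\leq j<pn.
\end{equation}

We first show by induction on odd $i>0$ that $E_n^i=0$, for all $n$ at
once. By the inductive assumption and \eqref{stu.eq}, we have
$E^i(C^{\geq1})=0$, so $\beta$ is injective in degree $i$. Then so is
$\phi=\beta\circ\alpha$. This holds for every $n$, and Lemma~\ref{fr.le}
gives $E_n^i=0$.

Thus the groups \eqref{stu.eq} live in even degrees, and all the
connecting maps for the stupid filtration vanish. In particular, $\beta$
is surjective, and by Lemma~\ref{can.le}, so is $\phi$.

It remains to count dimensions, which are finite by Lemma~\ref{fin.le}.
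Let $h_n(t)=\sum_i\dim E_n^i\,t^i$. The two filtrations on $E^\bullet(C)$
give
$$
(1+t^2+\dots+t^{2n-2})\,h_n(t)=(1+t^2+\dots+t^{2pn-2})\,h_{pn}(t),
$$
so the series $g(t)=(1-t^{2n})h_n(t)$ is the same for all powers $n$ of
$p$. Fix $i>0$, and take $n$ with $2n>i$. The coefficient of $t^i$ in
$g(t)$ is the dimension of each of the spaces
$E_n^i,E_{pn}^i,E_{p^2n}^i,\dots$. The surjections $\phi$ between them are
therefore bijective, and by Lemma~\ref{fr.le}, the spaces vanish. Thus
$g(t)=\dim E^0(I)=1$, and $h_n(t)=1/(1-t^{2n})$.
\end{proof}

\begin{corr}[\cite{FLS}]\label{fls.corr}
The space $A^i$ is one-dimensional for even $i\geq0$, and zero otherwise.
If $n$ is a power of $p$ and $y\in A^{2n}$, then $y^p=0$.
\end{corr}

\begin{proof}
The first claim is the case $n=1$ of Proposition~\ref{fls.prop}. For the
second one, consider the iterated Frobenius map
$\psi:A^\bullet\to E_{pn}^\bullet$. We have $\psi(y)\in E_{pn}^{2n}=0$, so
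$\psi(y^p)=\psi(y)y^{p-1}=0$. But in degree $2pn$, the map $\psi$ is a
surjection between one-dimensional spaces, hence injective.
\end{proof}

\section{Topological Hochschild Homology.}\label{thh.sec}

\subsection{Bimodules.}

From now on, commutative rings are treated as $E_\infty$-ring spectra,
$\Ss$ is the sphere spectrum, and all tensor products are derived. For a
commutative ring $k$, we have the $E_\infty$-ring
$$
THH(k)=k\otimes_{k\otimes_\Ss k}k,
$$
and $THH_\bullet(k)$ is its homotopy ring. The link with
Section~\ref{mac.sec} is the following formal statement, whose
homological version is due to Pirashvili and Waldhausen \cite{PW}.

\begin{lemma}\label{pw.le}
We have an isomorphism of graded rings
$\Ext^\bullet_{\F\otimes_\Ss\F}(\F,\F)\cong A^\bullet$.
\end{lemma}

\begin{proof}
Let $\D(\F)$ be the $\infty$-category of $\F$-module spectra. We combine
three standard equivalences.
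\begin{enumerate}
\item Modules over $\F\otimes_\Ss\F$ are the same as colimit-preserving
functors $\D(\F)\to\D(\F)$, and the module $\F$ corresponds to the identity
functor \cite[Proposition 7.1.2.4]{HA}.
\item Restriction to $P\subset\D(\F)$ identifies such functors with
functors $P\to\D(\F)$ that preserve finite sums. This is because
connective modules are freely generated by $P$ under sifted colimits, and
$\D(\F)$ is their stabilization (\cite[\S5.5.8]{HTT},
\cite[\S\S1.4.4, 7.1.4]{HA}).
\item The $\infty$-category of all functors $P\to\D(\F)$ is the derived
$\infty$-category $\D(\cF)$ \cite[Proposition 1.3.4.25]{HA}.
\end{enumerate}
Together they give an exact fully faithful functor from
$\F\otimes_\Ss\F$-modules to $\D(\cF)$ that sends $\F$ to $I$.
\end{proof}

More generally, let $R$ be a commutative ring, let $B$ be an
$E_\infty$-algebra over $R$ with an augmentation $B\to R$, and let
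$H=R\otimes_BR$, with the product map $\mu:H\to R$. By adjunction,
\begin{equation}\label{dual.eq}
\RHom_B(R,R)\cong\RHom_R(H,R).
\end{equation}
Here a class $a\in\Ext_B^\bullet(R,R)$ corresponds to the functional
$\langle a,-\rangle=\mu\circ(\id\otimes a)$. For $R=\F$ and
$B=\F\otimes_\Ss\F$, we see that $A^i$ is dual to $THH_i(\F)$. Thus
Corollary~\ref{fls.corr} gives the additive statement: as an $\F$-module,
\begin{equation}\label{add.eq}
THH(\F)\cong\bigoplus_{m\geq0}\F[2m].
\end{equation}

\subsection{Lifting.}

Let $\Ss[z]=\Sigma^\infty_+\N$ be the spherical monoid ring of $\N$, and
map it to $\Z$ by $z\mapsto p$. Fix $N\geq1$, and take
$$
R=\Z/p^N,\qquad B=R\otimes_{\Ss[z]}\Z,\qquad H=R\otimes_BR,\qquad
\wt A^\bullet=\Ext_B^\bullet(R,R),
$$
where $B$ is augmented by the product map $B\to R$.

\begin{lemma}\label{lift.le}
As an $R$-module, $H\cong\bigoplus_{m\geq0}R[2m]$. We have isomorphisms of
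graded rings
$$
\pi_\bullet(H)/p\cong THH_\bullet(\F),\qquad \wt A^\bullet/p\cong A^\bullet.
$$
\end{lemma}

\begin{proof}
Recall that a map from a connective $E_\infty$-ring to a discrete ring is
determined by its effect on $\pi_0$. Therefore the map $\Ss[z]\to\F$
factors through the map $\Ss[z]\to\Ss$, $z\mapsto0$, induced by the map of
pointed monoids $\N_+\to S^0$ that collapses all positive integers to the
base point. As an $\Ss[z]$-module, $\Ss$ is the cone of multiplication by
$z$, so $\Ss\otimes_{\Ss[z]}\Z\cong\F$. Hence
$$
\F\otimes_RB\cong\F\otimes_{\Ss[z]}\Z
\cong\F\otimes_\Ss(\Ss\otimes_{\Ss[z]}\Z)\cong\F\otimes_\Ss\F
$$
as $E_\infty$-algebras over $\F$. This respects augmentations, since the
right-hand side has only one. The functor $\F\otimes_R-$ therefore gives
a ring equivalence $\F\otimes_RH\cong THH(\F)$ and, by Lemma~\ref{pw.le},
a ring map $\wt A^\bullet\to A^\bullet$.

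The $p$-adic filtration on $R$ induces a finite filtration on any
$R$-module $M$, with quotients $\F\otimes_RM$. For $M=H$, these quotients
have no odd homotopy by \eqref{add.eq}, so
$\pi_\bullet(H)\to THH_\bullet(\F)$ is surjective. Lifting a generator in
each even degree, we obtain a map $\bigoplus_mR[2m]\to H$. Its cone is
annihilated by $\F\otimes_R-$, and so vanishes by the same filtration.

This proves the claims about $H$. By \eqref{dual.eq}, $\wt A^i$ is then
the $R$-dual of the free module $\pi_i(H)$, and the map $\wt A^i\to A^i$
is reduction modulo $p$.
\end{proof}

\begin{lemma}\label{fact.le}
Let $s\in\pi_2(H)$ be a generator, and let $e\in\wt A^2$ be the class with
$\langle e,s\rangle=1$. Then $\langle e^m,s^m\rangle=m!$ in $R$ for every
$m\geq1$.
\end{lemma}

\begin{proof}
Consider the usual coproduct, that is, the map of $E_\infty$-rings
$$
\Delta:H=R\otimes_BB\otimes_BR\longrightarrow
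R\otimes_BR\otimes_BR=H\otimes_RH.
$$
Since $\pi_\bullet(H)$ is free over $R$, the homotopy ring of the target is
$\pi_\bullet(H)\otimes_R\pi_\bullet(H)$. We have $\pi_0(H)=R$, $\pi_1(H)=0$
and $(\mu\otimes\id)\circ\Delta=(\id\otimes\mu)\circ\Delta=\id$, so
$\Delta(s)=s\otimes1+1\otimes s$. Thus
$\Delta(s^m)=(s\otimes1+1\otimes s)^m$.

Let $\partial=\id\otimes e$ be the operator of degree $-2$ on the homotopy
of $H=R\otimes_BR$. Then
$\partial=(\id\otimes\langle e,-\rangle)\circ\Delta$. Indeed, the
right-hand side inserts a unit in the middle, applies $e$ to the last
factor, and multiplies the result by that unit. By the binomial formula,
$\partial(s^m)=ms^{m-1}$. Since the product in $\wt A^\bullet$ is
composition, we have $\id\otimes e^m=\partial^m$, and so
$\langle e^m,s^m\rangle=\mu(\partial^m(s^m))=m!$.
\end{proof}

\subsection{B\"okstedt periodicity.}

We can now prove the theorem.

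\begin{theorem}\label{main.thm}
For any perfect field $k$ of characteristic $p$, the $k$-vector space
$THH_2(k)$ is one-dimensional, and for any generator $\sigma$ of this
space, the algebra map $k[\sigma]\to THH_\bullet(k)$ is an isomorphism.
\end{theorem}

\begin{proof}
Assume first that $k=\F$. By \eqref{add.eq}, it suffices to show that
$\sigma^{p^r}\neq0$ for every $r\geq1$. Let $\nu_r$ be the $p$-adic
valuation of $(p^r)!$, so that
$$
\nu_r=1+p+\dots+p^{r-1},\qquad \nu_0=0,\qquad \nu_{r+1}=p\nu_r+1.
$$
Fix $r$, take $N>\nu_r$, lift $\sigma$ to a generator $s\in\pi_2(H)$, and
let $e$ be as in Lemma~\ref{fact.le}.

By Corollary~\ref{fls.corr} and Lemma~\ref{lift.le}, the $p$-th power of
any element of $\wt A^{2p^l}$, $l\geq0$, is divisible by $p$. Starting
with $y_0=e$, we can therefore choose elements $y_l\in\wt A^{2p^l}$ such
that $y_l^p=py_{l+1}$. By induction, $e^{p^l}=p^{\nu_l}y_l$.
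Lemma~\ref{fact.le} then gives
$$
p^{\nu_r}\langle y_r,s^{p^r}\rangle=(p^r)!\qquad\text{in }\Z/p^N.
$$
Since $N>\nu_r$, the right-hand side is not a multiple of $p^{\nu_r+1}$.
Therefore $s^{p^r}$ is not divisible by $p$, and $\sigma^{p^r}\neq0$.

For a general $k$, it suffices to show that the natural map of
$E_\infty$-rings
\begin{equation}\label{k.eq}
k\otimes_\F THH(\F)\to THH(k)
\end{equation}
is an equivalence. The functor $-\otimes_{THH(\F)}\F$ turns it into the
unit map $k\to k\otimes_{k\otimes_\F k}k$, whose target computes the usual
Hochschild homology $HH_\bullet(k/\F)$. The field $k$ is a filtered union
of smooth $\F$-algebras, so $HH_i(k/\F)\cong\Omega^i_{k/\F}$ by the
Hochschild-Kostant-Rosenberg theorem \cite{HKR}. This vanishes for $i>0$,
since every element of $k$ is a $p$-th power. Thus the cone $M$ of
\eqref{k.eq} is a connective $THH(\F)$-module with
$M\otimes_{THH(\F)}\F=0$. Since $THH_0(\F)=\F$, the lowest non-zero homotopy
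group of $M$ would survive in this tensor product. Hence $M=0$.
\end{proof}

\begin{remark}
It is instructive to replace $\Ss$ with $\Z$. The groups have the same
size, the lift exists, and Lemma~\ref{fact.le} still holds. But the
cohomology algebra is now polynomial, so the factorial has to divide
$s^m$, and one recovers the divided power algebra $HH_\bullet(\F/\Z)$. What
distinguishes the sphere is the relation $y^p=0$ of
Corollary~\ref{fls.corr}, which puts the factorial on the other side of
the pairing.
\end{remark}

{\small
\begin{thebibliography}{BGMN}

\bibitem[AN]{AN} B. Antieau and T. Nikolaus, {\em Cartier modules and
cyclotomic spectra}, J. Amer. Math. Soc. {\bf 34} (2021).

\bibitem[BGMN]{BGMN} C. Barwick, S. Glasman, A. Mathew and T. Nikolaus,
{\em $K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow and P. Scholze, {\em Topological
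Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math.
IH\'ES {\bf 129} (2019).

\bibitem[BCS]{BCS} A. Blumberg, R. Cohen and C. Schlichtkrull,
{\em Topological Hochschild homology of Thom spectra and the free loop
space}, Geom. Topol. {\bf 14} (2010).

\bibitem[B\"o]{Bo} M. B\"okstedt, {\em The topological Hochschild
homology of $\Z$ and $\Z/p$}, preprint, Bielefeld, 1985.

\bibitem[Br]{Br} L. Breen, {\em Extensions du groupe additif}, Publ.
Math. IH\'ES {\bf 48} (1978).

\bibitem[CS]{CS} H.E.A. Campbell and P. Selick, {\em Polynomial algebras
over the Steenrod algebra}, Comment. Math. Helv. {\bf 65} (1990).

\bibitem[FK]{FK} A. Fonarev and D. Kaledin, {\em B\"okstedt periodicity
generator via $K$-theory}, arXiv:2107.03753.

\bibitem[FLS]{FLS} V. Franjou, J. Lannes and L. Schwartz, {\em Autour de
la cohomologie de Mac Lane des corps finis}, Invent. Math. {\bf 115}
(1994).

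\bibitem[HKR]{HKR} G. Hochschild, B. Kostant and A. Rosenberg,
{\em Differential forms on regular affine algebras}, Trans. Amer. Math.
Soc. {\bf 102} (1962).

\bibitem[JP]{JP} M. Jibladze and T. Pirashvili, {\em Cohomology of
algebraic theories}, J. Algebra {\bf 137} (1991).

\bibitem[K]{K} D. Kaledin, {\em Trace theories, B\"okstedt periodicity
and Bott periodicity}, arXiv:2004.04279.

\bibitem[KN]{KN} A. Krause and T. Nikolaus, {\em B\"okstedt periodicity
and quotients of DVRs}, arXiv:1907.03477.

\bibitem[Ku]{Ku} N. Kuhn, {\em Generic representations of the finite
general linear groups and the Steenrod algebra: I}, Amer. J. Math.
{\bf 116} (1994).

\bibitem[LM]{LM} A. Lindenstrauss and R. McCarthy, {\em On the Taylor
tower of relative $K$-theory}, Geom. Topol. {\bf 16} (2012).

\bibitem[L1]{HTT} J. Lurie, {\em Higher Topos Theory}, Princeton
University Press, 2009.

\bibitem[L2]{HA} J. Lurie, {\em Higher Algebra}, 2017.

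\bibitem[PW]{PW} T. Pirashvili and F. Waldhausen, {\em Mac Lane homology
and topological Hochschild homology}, J. Pure Appl. Algebra {\bf 82}
(1992).

\end{thebibliography}}

\end{document}
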